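\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Lelong numbers with arbitrary weights]
{Siu's theorem for generalized Lelong numbers with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Lelong number $\nu_{a,\psi}(\varphi)$ of Berndtsson and Lagerberg measures the singularity of a plurisubharmonic function $\varphi$ at a point $a$ by integrating against a translate of a weight $\psi$. Lagerberg proved that its upper level sets are analytic for a class of weights with an isolated singularity and a H\"older continuous exponential. We prove this for every plurisubharmonic weight. The result comes from a theorem on families: if $\Phi(z,w)$ is plurisubharmonic and the local fibre integrals of $e^{\Phi}$ are H\"older continuous in $w$, then the singularity exponents of $\Phi(\cdot,w)$, and the Hilbert--Samuel functions of its multiplier ideals, are semicontinuous in the analytic Zariski topology. This answers a question of B.~He. We determine exactly which moduli of continuity can replace the H\"older one. We also show that for Demailly's Lelong numbers and for relative types the H\"older hypothesis cannot be removed, even for translates of a single weight.
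\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Throughout, $\Omega$ and $U$ are open sets in $\C^n$, $W$ is an open set in $\C^m$, and $\lambda$ is Lebesgue measure. A plurisubharmonic function may be identically $-\infty$, and a constant $C$ may change from line to line. Our purpose is to remove all hypotheses on the weight from Lagerberg's analyticity theorem for generalized Lelong numbers, and to find how much regularity is needed when the data depend on a parameter. After stating the results, we study in Section \ref{properties} the families to which they apply. Section \ref{analyticity} proves the analyticity theorem, and Section \ref{ideals} draws the consequences for multiplier ideals. Section \ref{sharp} shows that the condition on the parameter is sharp, and Section \ref{others} treats two other generalizations of the Lelong number.

\medskip

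We first recall the quantities involved. Let $\varphi\in PSH(\Omega)$, and put $dd^c=\frac i\pi\partial\dbar$. The classical Lelong number of $\varphi$ at $a$ is
$$
\nu_a(\varphi)=\liminf_{z\to0}\frac{\varphi(a+z)}{\log|z|},
$$
and by Siu's theorem \cite{Siu} the sets $\{a:\nu_a(\varphi)\ge c\}$ are analytic. If $\psi$ is plurisubharmonic near $0$, with $e^\psi$ continuous and vanishing only at $0$, one has Demailly's Lelong number \cite{D87} and Rashkovskii's relative type \cite{R06},
\begin{equation}\label{other-numbers}
\nu^{D}_a(\varphi,\psi)=dd^c\varphi\wedge\big(dd^c\psi(\cdot-a)\big)^{n-1}(\{a\}),
\qquad
\sigma_a(\varphi,\psi)=\liminf_{z\to0}\frac{\varphi(a+z)}{\psi(z)}.
\end{equation}
In the second case $\psi$ is assumed maximal outside $0$. Both satisfy Siu's theorem when $e^\psi$ is H\"older continuous \cite{D87,R06,R08}. For relative types with respect to Zhou weights, see \cite{BGMY}. A third generalization was suggested by Berndtsson \cite{Be} and developed by Lagerberg \cite{La}.

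\begin{df}\label{def-nu}
For $\psi$ plurisubharmonic near $0\in\C^n$, the \emph{generalized Lelong number} of $\varphi$ at $a\in\Omega$ is
$$
\nu_{a,\psi}(\varphi)=\inf\big\{s>0:\ e^{-2\varphi(\zeta)/s-2\psi(\zeta-a)}\text{ is integrable near }\zeta=a\big\},
$$
where $\inf\emptyset=+\infty$.
\end{df}

The weight $\psi=(n-1)\log|z|$ gives $\nu_a(\varphi)$ (see \cite{Be}). The weight $\psi=0$ gives the reciprocal of the complex singularity exponent $c_a(\varphi)=\sup\{c>0:e^{-2c\varphi}\in L^1_{loc}(a)\}$, where $\sup\emptyset=0$. The main theorem of \cite{La} is Siu's theorem for $\nu_{a,\psi}$ under four assumptions: $e^{2\psi}$ is H\"older continuous, $\psi\ge M\log|z|$ near $0$ for some $M$, $\nu_0(\psi)>0$, and $e^{-2(1+\tau)\psi}$ is integrable near $0$ for some $\tau>0$. None of them is needed.

\begin{thm}\label{thmA}
Let $\varphi\in PSH(\Omega)$ and let $\psi$ be any plurisubharmonic function near $0$. Then
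$\{a\in\Omega:\nu_{a,\psi}(\varphi)\ge c\}$
is an analytic subset of $\Omega$ for every $c>0$.
\end{thm}

This is a statement about the family $\varphi(\zeta)/s+\psi(\zeta-a)$ with parameter $a$, and we shall prove it as such. For $\Phi\in PSH(U\times W)$ write $\Phi_w=\Phi(\cdot,w)$ and
$$
Y_c(\Phi)=\{(z,w)\in U\times W:\ c_z(\Phi_w)\le c\}.
$$
In general this set is complete pluripolar \cite{Be,He}, but it need not be analytic \cite{Wa}, even if $e^\Phi$ is continuous \cite{Li,He}. Varchenko proved that $\{w:c_{z}(\Phi_w)\le c\}$ is analytic when $\Phi=\log|f|$ with $f$ holomorphic, and Demailly and Koll\'ar proved that it is closed when $e^\Phi$ is H\"older continuous \cite[Theorem 3.1 and Lemma 3.2]{DK}. Wang \cite{Wa} showed that the upper level sets of the classical Lelong numbers $\nu_z(\Phi_w)$ are analytic if $e^\Phi$ is H\"older continuous in $w$. B.~He asked whether $Y_c(\Phi)$ is analytic under the same hypothesis \cite[Question 1.1]{He}. He proved this for functions with analytic singularities, when $m=1$ or the family is projective.

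A positive answer would not apply directly to the family in Theorem \ref{thmA}, since $e^\psi$ may be discontinuous. We use a weaker hypothesis, which concerns only a function of the parameter.

\begin{df}\label{def-mean}
We call $\Phi\in PSH(U\times W)$ \emph{H\"older in mean} if every point has an open neighbourhood $U'\times W'\Subset U\times W$ such that
$$
M(w)=\int_{U'}e^{\Phi(\zeta,w)}\,d\lambda(\zeta)
$$
is H\"older continuous on $W'$. We call $\Phi$ \emph{weakly H\"older in mean} if, instead, the modulus of continuity $\omega(r)=\sup\{|M(w)-M(w')|:w,w'\in W',\ |w-w'|\le r\}$ satisfies
\begin{equation}\label{order}
\liminf_{r\to0}r^{-\alpha}\omega(r)<\infty\quad\text{for some }\alpha>0.
\end{equation}
\end{df}

Let $\I(u)_z$ be the multiplier ideal of germs $f\in\Oh_z$ for which $|f|^2e^{-2u}$ is integrable near $z$, with $\I(-\infty)=0$. Let $\m_z$ be the maximal ideal of $\Oh_z$.

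\begin{thm}\label{thmB}
Let $\Phi\in PSH(U\times W)$ be weakly H\"older in mean. Then $Y_c(\Phi)$ is analytic for every $c>0$. Moreover, for all integers $k,\ell\ge0$ the set
\begin{equation}\label{HS}
\big\{(z,w):\ \dim_\C\Oh_z/\big(\I(\Phi_w)_z+\m_z^{k+1}\big)\ge\ell\big\}
\end{equation}
is analytic in $U\times W$.
\end{thm}

In particular He's question has a positive answer. The theorem also covers \emph{moving weights}, where $\psi(\zeta-a)$ in Definition \ref{def-nu} is replaced by a function $\psi(\zeta,a)\in PSH(\Omega\times\Omega)$; we keep the notation $\nu_{a,\psi}(\varphi)$. For these some regularity is necessary, and \eqref{order} is the exact condition, even if continuity is required pointwise.

\begin{thm}\label{thmC}
For a nondecreasing function $\omega:(0,1]\to(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item $\omega$ satisfies \eqref{order}.
\item In all dimensions, the sets $Y_c(\Phi)$ are analytic for every plurisubharmonic $\Phi$ such that $e^{\Phi}$ has modulus of continuity $O(\omega)$ in $w$, uniformly in $z$.
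\item In all dimensions, the sets $\{a:\nu_{a,\psi}(\varphi)\ge c\}$ are analytic for every plurisubharmonic $\varphi$ and every moving weight $\psi$ such that $e^{\psi}$ has modulus of continuity $O(\omega)$ in $a$, uniformly in $\zeta$.
\end{enumerate}
\end{thm}

Finally, Theorem \ref{thmA} separates $\nu_{a,\psi}$ from the two numbers in \eqref{other-numbers}.

\begin{thm}\label{thmD}
Siu's theorem fails for $\nu^D_a(\varphi,\psi)$ in $\C^2$ and for $\sigma_a(\varphi,\psi)$ in $\C^3$. In both cases one can take $e^\psi$ continuous and $3\log|z|-C\le\psi\le\log|z|+C$ near $0$, and in the second case $\psi$ maximal outside $0$.
\end{thm}

Following Kiselman \cite{Ki}, as in \cite{D87,Be,La}, we write each level set as an intersection of analytic sets squeezed between two nearby levels. The auxiliary function is different here. Instead of attenuating the singularities with a Bergman function, we use the fibre powers
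$$
\Phi(\zeta_1,w)+\dots+\Phi(\zeta_N,w).
$$
If one fibre is too singular, the integrals over nearby fibres grow like a small negative power of the distance to it. Raising them to the power $N$ makes this growth non-integrable in $w$, so the singular fibre is detected by a multiplier ideal on the total space. Fibre powers were combined with the Ohsawa--Takegoshi theorem by Deng, Wang, Zhang and Zhou \cite{DWZZ} to prove positivity of direct images, and Guan and Zhou \cite{GZ3} derived Siu's theorem from singularity exponents in additional variables. The use of jet functionals to test fibrewise multiplier ideals is taken from Bao, Guan and Yuan \cite{BGY} and Xia \cite{Xia}.

\section{Properties and examples}\label{properties}

Our first lemma shows that the integral $M$ controls the $L^1$ distance between fibres. It is a variant of the known fact that if a sum of two subharmonic functions is H\"older continuous, then so is each term.

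\begin{lma}\label{L1}
Let $U'$, $W'$, $M$ and $\omega$ be as in Definition \ref{def-mean}, with $\Phi\le0$ on $U'\times W'$, and let $W''\Subset W'$. For all small $r>0$ and all $w,w'\in W''$ with $|w-w'|\le r^2$,
$$
\int_{U'}|e^{\Phi_w}-e^{\Phi_{w'}}|\,d\lambda\le2\omega(r)+Cr.
$$
\end{lma}

\begin{proof}
For fixed $\zeta$ the function $e^{\Phi(\zeta,\cdot)}$ is subharmonic with values in $[0,1]$. Let $A(\zeta)$ be its mean over the ball $B(w,r)$. Then $A\ge e^{\Phi_w}$. By Fubini's theorem, $\int_{U'}(A-e^{\Phi_w})\,d\lambda$ is the mean of $M-M(w)$ over $B(w,r)$, which is at most $\omega(r)$. Since $B(w',r-r^2)\subset B(w,r)$, the submean inequality at $w'$ gives
$$
e^{\Phi_{w'}}\le(1-r)^{-2m}A\le A+Cr.
$$
Hence $(e^{\Phi_{w'}}-e^{\Phi_w})_+\le A-e^{\Phi_w}+Cr$. Integrate, exchange $w$ and $w'$, and add.
\end{proof}

Adding a constant to $\Phi$ is harmless. So Definition \ref{def-mean} is unchanged if $\omega$ is replaced by
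$$
\omega_\Phi(r)=\sup\Big\{\int_{U'}|e^{\Phi_w}-e^{\Phi_{w'}}|\,d\lambda:\ w,w'\in W',\ |w-w'|\le r\Big\}.
$$
In this form the conditions pass to smaller neighbourhoods.

\begin{lma}\label{sums}
If $\Phi$ is weakly H\"older in mean and $\Psi$ is H\"older in mean, then $p\Phi$ and $p\Phi+q\Psi$ are weakly H\"older in mean for all $p,q>0$.
\end{lma}

\begin{proof}
Work on a common neighbourhood, where we may assume $\Phi,\Psi\le0$. Then $\omega_{\Phi+\Psi}\le\omega_\Phi+\omega_\Psi$, and $\omega_{p\Phi}\le p\,\omega_\Phi$ for $p\ge1$. For $p<1$, the inequality $|x^p-y^p|\le|x-y|^p$ and Jensen's inequality give $\omega_{p\Phi}\le C\omega_\Phi^{\,p}$. The lemma follows.
\end{proof}

\begin{ex}\label{ex-pointwise}
If $e^\Phi$ is locally H\"older continuous in $w$, uniformly in $z$, then $\Phi$ is H\"older in mean. This includes $\Phi=\gamma\log\sum_{j=1}^p|f_j|^2$ with $\gamma>0$ and $f_j$ holomorphic. It also includes every $\Phi$ that does not depend on $w$.
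\end{ex}

\begin{ex}\label{ex-translate}
Let $\Phi(\zeta,a)=\psi(\zeta-a)$, with $\psi$ an arbitrary plurisubharmonic function. If $U'$ is a ball, then $M(a)$ is the integral of the bounded function $e^\psi$ over the ball $U'-a$. The symmetric difference of $U'-a$ and $U'-a'$ has measure at most $C|a-a'|$, so $M$ is Lipschitz. Thus $\Phi$ is H\"older in mean, however irregular $\psi$ may be.
\end{ex}

Translations can be replaced by any holomorphic family of dominant maps, for instance a family of local coordinates.

\begin{prop}\label{pullback}
Let $U$ be connected, let $D\subset\C^p$ be open, and let $F:U\times W\to D$ be holomorphic. Assume that each $F_w=F(\cdot,w)$ has rank $p$ at some point. Then $\psi\circ F$ is H\"older in mean for every $\psi\in PSH(D)$.
\end{prop}

\begin{proof}
Fix $(z_0,w_0)$. After permuting the coordinates, $J_w=\det(\partial F_i/\partial z_j)_{i,j\le p}$ does not vanish identically for $w=w_0$. Choose small balls $U'\ni z_0$ and $W'\ni w_0$ such that $F(U'\times W')$ lies in a ball $D'\Subset D$. We may assume $\psi<0$ near $\overline{D'}$. By the Weierstrass preparation theorem we may also assume that
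$$
\lambda(U'\cap\{|J_w|<\epsilon\})\le C\epsilon^\beta\qquad(w\in W',\ 0<\epsilon<1)
$$
for some $\beta>0$.

The map $(F_w,z_{p+1},\dots,z_n)$ has Jacobian $J_w$ and uniformly bounded first and second derivatives. It is therefore injective on the ball of radius $\epsilon/C$ about any point of $U'\cap\{|J_w|\ge\epsilon\}$. At most $C\epsilon^{-2n}$ such balls cover this set. Changing variables in each of them gives, for Borel functions $0\le h\le1$,
$$
\int_{U'}h\circ F_w\,d\lambda\le C\epsilon^\beta+C\epsilon^{-2n-2}\int_{D'}h\,d\lambda .
$$
Let $g_\delta$ be the standard regularization of $g=e^\psi$ at scale $\delta$. On $D'$ we have $g\le g_\delta\le1$ and $|\nabla g_\delta|\le C/\delta$, and $\int_{D'}(g_\delta-g)\,d\lambda\le C\delta$. Taking $h=g_\delta-g$, we obtain
$$
|M(w)-M(w')|\le C\big(\epsilon^\beta+\epsilon^{-2n-2}\delta+|w-w'|/\delta\big).
$$
Now choose $\delta=|w-w'|^{1/2}$ and $\epsilon=\delta^{1/(2n+3)}$.
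\end{proof}

\begin{ex}
Plurisubharmonicity of the weight cannot be dropped from Theorem \ref{thmA}. Let $q=z_1-z_2^2$, $\varphi=\log|q|$ and $\psi=-\log|q|$. At $a=0$ the integrand is $|q|^{2-2/s}$, so $\nu_{0,\psi}(\varphi)=1/2$. At any other point $a$ of the curve $\{q=0\}$, the function $q(\zeta-a)$ does not vanish identically on the curve near $a$, so $\nu_{a,\psi}(\varphi)=1$. The upper level set for $c=1$ is the curve minus the origin, which is not closed.
\end{ex}

\section{Analyticity of the upper level sets}\label{analyticity}

We shall use the following four results. For the first three, see also \cite{D12}.

\smallskip
$\bullet$ \emph{H\"ormander's estimate} \cite{Ho}. Let $\phi$ be smooth and strictly plurisubharmonic near a closed ball $\overline V$. Let $\beta$ be a smooth $\dbar$-closed $(0,1)$-form there, with $i\bar\beta\wedge\beta\le H\,i\partial\dbar\phi$. Then $\dbar v=\beta$ has a solution on $V$ with $\int_V|v|^2e^{-\phi}d\lambda\le\int_VHe^{-\phi}d\lambda$.

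\smallskip
$\bullet$ \emph{Nadel's theorem} \cite{Na}. The sheaf $\I(u)$ is coherent for every plurisubharmonic $u$.

\smallskip
$\bullet$ \emph{The Ohsawa--Takegoshi theorem} \cite{OT}. Let $D$ be a bounded pseudoconvex domain, $B$ a ball, $w\in B$, and $u\in PSH(D\times B)$. Every $f\in\Oh(D)$ with $\int_D|f|^2e^{-2u_w}d\lambda<\infty$ equals $F(\cdot,w)$ for some $F\in\Oh(D\times B)$ with $\int_{D\times B}|F|^2e^{-2u}d\lambda<\infty$.

\smallskip
$\bullet$ \emph{Strong openness} (Guan and Zhou \cite{GZ1}). $\I(u)_z=\bigcup_{c>1}\I(cu)_z$ for plurisubharmonic $u$.

\smallskip
The next lemma is a weak form of an estimate of Guan and Zhou \cite{GZ2}. We can afford the extra factor $t$, and this allows a short proof.

\begin{lma}\label{cutoff}
Let $V'\Subset V$ be balls, $u<0$ plurisubharmonic in $V$, $f\in\Oh(V)$ and $t\ge1$. There is $g\in\Oh(V')$ such that $g-f\in\I(u)_z$ for all $z\in V'$ and
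$$
\int_{V'}|g|^2d\lambda\le C\,t\,e^{2t}\int_{V'\cap\{u<-t\}}|f|^2d\lambda,
$$
where $C$ is an absolute constant.
\end{lma}

\begin{proof}
If $u\equiv-\infty$, take $g=f$. Otherwise choose smooth, negative, strictly plurisubharmonic functions $u_j$ decreasing to $u$ near $\overline{V'}$. Let $Q$ be the integral on the right hand side. Fix a smooth function $0\le\chi\le1$ which is $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. The function $\theta(x)=\log(1+e^x)$ is convex and increasing, with $\theta''\ge1/6$ on $[-1,0]$. Put
$$
\phi_j=2u_j+t^{-1}\theta(u_j+t),\qquad\beta_j=f\,\chi'(u_j+t)\,\dbar u_j .
$$
Then $2u_j\le\phi_j\le2u_j+2$, and $i\bar\beta_j\wedge\beta_j\le H_j\,i\partial\dbar\phi_j$ with $H_j=6t|f\chi'(u_j+t)|^2$. Where $H_j\neq0$ we have $-t-1<u_j<-t$, and in particular $u<-t$. H\"ormander's estimate gives $v_j$ with $\dbar v_j=\beta_j$ and
$$
\int_{V'}|v_j|^2e^{-2u_j}d\lambda\le Cte^{2t}Q.
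$$
The functions $g_j=\chi(u_j+t)f-v_j$ are holomorphic, and $\int_{V'}|g_j|^2d\lambda\le Cte^{2t}Q$ because $u_j<0$. A subsequence converges locally uniformly to some $g$ with the same bound. By Fatou's lemma $|g-\chi(u+t)f|^2e^{-2u}$ is integrable on $V'$. So is $|f-\chi(u+t)f|^2e^{-2u}$, which is bounded by $e^{2t+2}|f|^2$. Hence $g-f\in\I(u)_z$ for $z\in V'$.
\end{proof}

Fix $k\ge0$, and let $E_k$ be the finite dimensional space of vectors $\xi=(\xi_\gamma)_{|\gamma|\le k}$, indexed by multi-indices $\gamma\in\mathbb N^n$. For $f\in\Oh_z$ put $\xi_z(f)=\sum\xi_\gamma\,\partial^\gamma f(z)$. This identifies $E_k$ with the dual of $\Oh_z/\m_z^{k+1}$. Define
$$
L(\Phi)=\big\{(z,w,\xi)\in U\times W\times E_k:\ \xi_z(f)=0\text{ for all }f\in\I(\Phi_w)_z\big\}.
$$
For $k=0$ and $\xi=1$, the condition says that $e^{-2\Phi_w}$ is not integrable near $z$. This case suffices for Theorem \ref{thmA}.

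We want to show that $L(\Phi)$ is analytic when $\Phi$ is weakly H\"older in mean. The question is local in $(z,w)$. By Lemma \ref{L1} we may therefore shrink $U$ and $W$, subtract a constant from $\Phi$, and assume that for some $\alpha>0$ and some sequence $r_j\to0$,
\begin{equation}\label{standing}
\Phi<0,\qquad\int_U|e^{\Phi_w}-e^{\Phi_{w'}}|\,d\lambda\le r_j^\alpha\quad\text{whenever }w,w'\in W,\ |w-w'|\le r_j.
\end{equation}
Here a multiplicative constant has been absorbed by decreasing $\alpha$. In the following lemma it is essential that the exponent $\eta$ does not depend on the point.

\begin{lma}\label{decay}
Assume \eqref{standing}. Let $c>1$ and $\eta=\alpha(c-1)/(2c+1)$. Let $(z,w,\xi)\in L(\Phi)$, and let $V\subset U$ be a ball centred at $z$. There is a constant $C$ such that, for all large $j$, all $w'\in B(w,r_j)$ and all $f\in\Oh(V)$,
\begin{equation}\label{decay-eq}
|\xi_z(f)|^2\le Cr_j^\eta\int_V|f|^2e^{-2c\Phi_{w'}}d\lambda .
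\end{equation}
\end{lma}

\begin{proof}
We may assume that the integral is finite and nonzero, and normalize it to be $1$. Fix a smaller concentric ball $V'$. Since $\Phi<0$, we have $|f|\le C$ on $V'$. Define $t$ by $e^{-(2c+1)t}=r_j^\alpha$, so that $t\ge1$ for large $j$. Split the set $S=V'\cap\{\Phi_w<-t\}$ into
$$
S_1=S\cap\{e^{\Phi_{w'}}\le2e^{-t}\}\quad\text{and}\quad S_2=S\setminus S_1.
$$
The normalization gives $\int_{S_1}|f|^2d\lambda\le4^ce^{-2ct}$. On $S_2$ we have $e^{\Phi_{w'}}-e^{\Phi_w}>e^{-t}$, so \eqref{standing} gives $\lambda(S_2)\le e^tr_j^\alpha=e^{-2ct}$. Altogether
$$
\int_S|f|^2d\lambda\le Ce^{-2ct}.
$$
Let $g$ be given by Lemma \ref{cutoff} with $u=\Phi_w$. Since $\xi_z$ vanishes on $\I(\Phi_w)_z$, we have $\xi_z(f)=\xi_z(g)$. By the Cauchy estimates,
$$
|\xi_z(f)|^2\le C\int_{V'}|g|^2d\lambda\le Cte^{-2(c-1)t}\le Ce^{-(c-1)t}=Cr_j^\eta.
$$
None of the constants depends on $j$, $w'$ or $f$.
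\end{proof}

We now introduce the fibre powers. For $N\ge1$ define a plurisubharmonic function on $U^N\times W$ by
$$
\Phi^{[N]}(\zeta_1,\dots,\zeta_N,w)=\sum_{i=1}^N\Phi(\zeta_i,w).
$$
Let $\xi_z^{\otimes N}$ be the functional, on germs at $(z,\dots,z)$, which applies $\xi_z$ in each of the variables $\zeta_1,\dots,\zeta_N$. For $c\ge1$ put
$$
Z_{N,c}=\big\{(z,w,\xi):\ \xi_z^{\otimes N}\big(F(\cdot,w)\big)=0\text{ for all }F\in\I(c\Phi^{[N]})_{(z,\dots,z,w)}\big\}.
$$

\begin{prop}\label{squeeze}
For every $\Phi\in PSH(U\times W)$:
\begin{enumerate}
\item $Z_{N,c}$ is analytic in $U\times W\times E_k$;
\item $Z_{N,c}\subset L(c\Phi)$;
\item if \eqref{standing} holds, $c>1$ and $N>\dfrac{2m(2c+1)}{\alpha(c-1)}$, then $L(\Phi)\subset Z_{N,c}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): By Nadel's theorem, $\I(c\Phi^{[N]})$ is generated near a given point $(z_0,\dots,z_0,w_0)$ by finitely many functions $F_1,\dots,F_p$. An element of the stalk at a nearby point $(z,\dots,z,w)$ has the form $\sum G_iF_i$. The value of $\xi_z^{\otimes N}$ on $(G_iF_i)(\cdot,w)$ depends on $G_i(\cdot,w)$ only through its Taylor polynomial of degree $Nk$. So for $(z,w)$ near $(z_0,w_0)$ the set $Z_{N,c}$ is the common zero set of the holomorphic functions
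$$
(z,w,\xi)\mapsto\xi_z^{\otimes N}\big(P\,F_i(\cdot,w)\big),
$$
where $1\le i\le p$ and $P$ runs through the monomials of degree at most $Nk$ on $\C^{nN}$.

(2): Suppose that $(z,w,\xi)\notin L(c\Phi)$. Then there are a ball $V\subset U$ about $z$ and $f\in\Oh(V)$ with $\int_V|f|^2e^{-2c\Phi_w}d\lambda<\infty$ and $\xi_z(f)\ne0$. The product $f(\zeta_1)\cdots f(\zeta_N)$ is square integrable on $V^N$ with the weight $e^{-2c\Phi^{[N]}(\cdot,w)}$. By the Ohsawa--Takegoshi theorem it extends to an element $F$ of $\I(c\Phi^{[N]})_{(z,\dots,z,w)}$. Since $\xi_z^{\otimes N}(F(\cdot,w))=\xi_z(f)^N\ne0$, the point is not in $Z_{N,c}$.

(3): Let $(z,w,\xi)\in L(\Phi)$ and $F\in\I(c\Phi^{[N]})_{(z,\dots,z,w)}$. Choose balls $V$ and $B$, centred at $z$ and $w$, such that $F$ is holomorphic on $V^N\times B$ and
$$
K=\int_{V^N\times B}|F|^2e^{-2c\Phi^{[N]}}d\lambda<\infty.
$$
The function $h(w')=\xi_z^{\otimes N}(F(\cdot,w'))$ is holomorphic in $B$. Let $j$ be large and $w'\in B(w,r_j)$. Applying \eqref{decay-eq} in each of the $N$ variables in turn, and using Tonelli's theorem, we get
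$$
|h(w')|^2\le(Cr_j^\eta)^N\int_{V^N}|F(\cdot,w')|^2e^{-2c\Phi^{[N]}(\cdot,w')}d\lambda .
$$
We average over $w'\in B(w,r_j)$ and use the submean inequality for $|h|^2$:
$$
|h(w)|^2\le C'K\,r_j^{N\eta-2m},
$$
with $C'$ independent of $j$. The hypothesis on $N$ says that $N\eta>2m$. Letting $j\to\infty$ gives $h(w)=0$, as required.
\end{proof}

\begin{thm}\label{thmL}
If $\Phi$ is weakly H\"older in mean, then $L(\Phi)$ is analytic in $U\times W\times E_k$ for every $k$. In particular, the set
$$
X(\Phi)=\{(z,w):\ e^{-2\Phi_w}\notin L^1_{loc}(z)\}
$$
is analytic in $U\times W$.
\end{thm}

\begin{proof}
We may assume \eqref{standing}. For each $c>1$ choose $N(c)$ as in Proposition \ref{squeeze}(3). Then
$$
L(\Phi)\subset\bigcap_{c>1}Z_{N(c),c}\subset\bigcap_{c>1}L(c\Phi)=L(\Phi),
$$
where the last equality is strong openness. So $L(\Phi)$ is an intersection of analytic sets, and hence analytic. For $k=0$, its slice $\xi=1$ is $X(\Phi)$.
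\end{proof}

We can now let both the function and the weight vary.

\begin{thm}\label{thm-both}
Let $\varphi,\psi\in PSH(U\times W)$. Assume that one of them is H\"older in mean and the other is weakly H\"older in mean. Put
$$
\nu(z,w)=\inf\{s>0:\ e^{-2\varphi_w/s-2\psi_w}\in L^1_{loc}(z)\}.
$$
Then $\{(z,w):\nu(z,w)\ge c\}$ is analytic for every $c>0$.
\end{thm}

\begin{proof}
The set equals $\bigcap_{0<s<c}X(\varphi/s+\psi)$. Apply Lemma \ref{sums} and Theorem \ref{thmL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $U=W$ be a ball about a given point of $\Omega$, so small that $\varphi(\zeta)$ and $\psi(\zeta-a)$ are defined on $U\times W$. Both families are H\"older in mean, by Examples \ref{ex-pointwise} and \ref{ex-translate}. The level set in question is the intersection of the analytic set of Theorem \ref{thm-both} with the diagonal $z=a$.
\end{proof}

\begin{cor}\label{cor-moving}
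Let $c>0$.
\begin{enumerate}
\item If $\varphi\in PSH(\Omega)$ and $\psi(\zeta,a)$ is a moving weight which is weakly H\"older in mean, then $\{a:\nu_{a,\psi}(\varphi)\ge c\}$ is analytic.
\item If $\varphi\in PSH(U\times W)$ is weakly H\"older in mean and $\psi$ is any plurisubharmonic function near $0$, then $\{(a,w):\nu_{a,\psi}(\varphi_w)\ge c\}$ is analytic. In particular, so is $\{(a,w):\nu_a(\varphi_w)\ge c\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-both}, with parameter $a$ in (1) and $(a,w)$ in (2), and restrict to $z=a$. For the last assertion take $\psi=(n-1)\log|z|$.
\end{proof}

The last assertion extends the theorem of Wang quoted in the introduction. By Proposition \ref{pullback}, part (2) applies to the pull-backs of an arbitrary plurisubharmonic function by a holomorphic family of dominant maps.

\section{Multiplier ideals in families}\label{ideals}

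\begin{proof}[Proof of Theorem \ref{thmB}]
We have $Y_c(\Phi)=\bigcap_{c'>c}X(c'\Phi)$, which is analytic by Lemma \ref{sums} and Theorem \ref{thmL}.

The fibre of $L(\Phi)$ over $(z,w)$ is a linear subspace of $E_k$, dual to $\Oh_z/(\I(\Phi_w)_z+\m_z^{k+1})$. We may assume $1\le\ell\le\dim E_k$. Let $G$ be the Grassmannian of $\ell$-dimensional subspaces of $E_k$, and put
$$
\Sigma=\{(z,w,T)\in U\times W\times G:\ (z,w,\xi)\in L(\Phi)\text{ for all }\xi\in T\}.
$$
If $e_1(T),\dots,e_\ell(T)$ is a local holomorphic frame of the tautological bundle, then $\Sigma$ is given by the conditions $(z,w,e_i(T))\in L(\Phi)$. Hence $\Sigma$ is analytic. The set \eqref{HS} is the image of $\Sigma$ under the proper projection to $U\times W$, so it is analytic by Remmert's theorem.
\end{proof}

\begin{remark}
Theorem \ref{thmB} is local and is not affected by adding a bounded function to $\Phi$. It therefore applies to quasi-plurisubharmonic functions with analytic singularities on the total space of any holomorphic submersion of complex manifolds. This contains both cases treated in \cite{He}.
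\end{remark}

For arbitrary $\Phi$, Xia \cite{Xia} proved that $\I(\Phi_w)$ is the restriction of $\I(\Phi)$ for all $w$ outside a pluripolar set. Under our hypothesis the exceptional set is much smaller.

\begin{cor}
Let $\Phi$ be weakly H\"older in mean. Then $\I(\Phi_w)=\I(\Phi)\cdot\Oh_{U\times\{w\}}$ for all $w$ outside a countable union of locally closed complex submanifolds of $W$ of positive codimension.
\end{cor}

\begin{proof}
The inclusion $\subset$ always holds, by the Ohsawa--Takegoshi theorem. By coherence and Fubini's theorem, equality holds for almost every $w$. By Krull's intersection theorem, equality fails at $w$ exactly when, for some $k$, the point $w$ lies in the projection of $L(\Phi)\setminus Z_{1,1}$. This set is a difference of analytic sets. It is therefore a countable union of complex manifolds on each of which the projection to $W$ has constant rank. Each rank is less than $m$, since the image has measure zero. The rank theorem finishes the proof.
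\end{proof}

\section{The optimal modulus of continuity}\label{sharp}

Like Wang's example \cite{Wa}, our counterexamples are built from a sum of logarithmic poles with masses tending to zero. What has to be checked is that the modulus of continuity can be prescribed. Let $\Delta=\{w\in\C:|w|<1/2\}$. Given distinct points $w_k\in\Delta\setminus\{0\}$ tending to $0$, put
\begin{equation}\label{u}
u(w)=\log|w|+\sum_{k\ge1}2^{-k}\log|w-w_k|.
\end{equation}
This function is negative and subharmonic in $\Delta$. Its polar set is $P=\{0,w_1,w_2,\dots\}$, which is not analytic.

\begin{lma}\label{modulus}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, and suppose that \eqref{order} fails. Then the $w_k$ can be chosen so that $|e^{u(w)}-e^{u(w')}|\le C\omega(|w-w'|)$ for all $w\ne w'$ in $\Delta$.
\end{lma}

\begin{proof}
For every $\alpha>0$ there is $\kappa(\alpha)\in(0,1]$ with $\omega(r)\ge\kappa(\alpha)r^\alpha$ on $(0,1]$. Put $\alpha_k=2^{-k}$ and choose distinct $w_k$ with $0<|w_k|<2^{-k}\kappa(\alpha_k)$. Let $|w|\le|w'|$ and $r=|w-w'|$. All factors in the product $e^u$ are at most $1$, so
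$$
|e^{u(w)}-e^{u(w')}|\le r+\sum_k|w|\,\big||w-w_k|^{\alpha_k}-|w'-w_k|^{\alpha_k}\big|.
$$
If $|w|\le2|w_k|$, the $k$th term is at most $2|w_k|r^{\alpha_k}\le2^{1-k}\omega(r)$. Otherwise $|w-w_k|$ and $|w'-w_k|$ both lie in $[|w|/2,1]$. On this interval the derivative of $x^{\alpha_k}$ is at most $2\alpha_k/|w|$, so the $k$th term is at most $2\alpha_kr$. The total is at most $3r+2\omega(r)\le C\omega(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If (1) holds, the families in (2) and (3) are weakly H\"older in mean, and we apply Theorem \ref{thmB} and Corollary \ref{cor-moving}. Suppose that (1) fails, and let $u$ be as in Lemma \ref{modulus}.

On $\Delta\times\Delta$ put $\Phi(z,w)=\max(\log|z|,u(w))$. Then $e^\Phi$ has modulus $O(\omega)$ in $w$, and $Y_1(\Phi)=\{0\}\times P$. So (2) fails.

On $\Omega=B(0,1/2)\subset\C^2$ put $\varphi=\log|\zeta_1|$ and
$$
\psi(\zeta,a)=\log|\zeta-a|+\max\big(\tfrac12\log|\zeta-a|,\,u(a_2)\big).
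$$
Then $e^\psi$ has modulus $O(\omega(r)+r^{1/2})=O(\omega(r))$ in $a$. For fixed $a$ we have $\psi=t\log|\zeta-a|+O(1)$ near $\zeta=a$, where $t=3/2$ if $a_2\in P$ and $t=1$ otherwise. If $a_1\ne0$, then $\nu_{a,\psi}(\varphi)=0$. If $a_1=0$, polar coordinates show that $|\zeta_1|^{-2/s}|\zeta-a|^{-2t}$ is integrable near $a$ exactly when $1/s<1$ and $1/s+t<2$. In that case $\nu_{a,\psi}(\varphi)=1/(2-t)$. Hence $\{a:\nu_{a,\psi}(\varphi)\ge2\}=\{0\}\times P$, and (3) fails.
\end{proof}

\begin{remark}
Theorem \ref{thmC} classifies moduli of continuity. It does not say that \eqref{order} is necessary for an individual family to have analytic level sets, and we do not characterize such families.
\end{remark}

\section{Demailly's Lelong number and the relative type}\label{others}

The two examples below prove Theorem \ref{thmD}. In each of them, translation moves the singularity of $\varphi$ through a one-parameter family of positions, and a fixed weight picks out a non-analytic set of parameters.

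\begin{ex}
Let $u$ and $P$ be as in \eqref{u}. In $\C^2$ put $q(z)=z_1-z_2^2/2$, $\varphi=\log|q|$, and
$$
\psi(z)=\max\Big(\log|q(z)|+\sum_{k\ge1}2^{-k}\log|q(z)-w_kz_2|,\ 3\log|z|\Big).
$$
Near a point where $q\neq0$, a tail of the series converges uniformly. At a point where $q=0$, the first entry of the maximum tends to $-\infty$. So $e^\psi$ is continuous, and $\psi$ satisfies the bounds in Theorem \ref{thmD}.

Let $a=(b^2/2,b)$ with $b\in\Delta$. Then $q(a+z)=q(z)-bz_2$. Thus $\nu^D_a(\varphi,\psi)$ is the Lelong number at $0$ of the restriction of $\psi$ to the smooth curve $q(z)=bz_2$. On this curve $z_2$ is a coordinate, $|z|$ is comparable to $|z_2|$ near $0$, and
$$
\psi=\max\big(2\log|z_2|+u(b),\ 3\log|z|\big).
$$
Hence $\nu_a^D(\varphi,\psi)$ equals $3$ for $b\in P$ and $2$ for $b\notin P$. The set $\{a:\nu^D_a(\varphi,\psi)\ge3\}$ is therefore not analytic.
\end{ex}

The second example uses the potential of a polar Cantor set, a device we borrow from C.~Li \cite{Li}. We need in addition a finite measure which dominates infinitely many translates of the Cantor measure.

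\begin{ex}
Give each point of $\{0,1,\dots,2^j\}$ the mass $2^{-j}$, and let $\rho$ be the product measure on $A=\prod_{j\ge1}\{0,\dots,2^j\}$. Its total mass is $\prod(1+2^{-j})<3$. The compact subset $A_0=\{(i_j):i_j<2^j\text{ for all }j\}$ has mass $1$. Put $\epsilon_j=\exp(-2^{j^2})$ and define $\pi:A\to[0,1/2]$ by $\pi((i_j))=\sum i_j\epsilon_j$. Let
$$
\mu'=\pi_*\rho,\qquad\mu=\pi_*(\rho|_{A_0}),\qquad S=\pi(A_0).
$$
Increasing $i_k$ by one maps $A_0$ into $A$, preserves $\rho$, and adds $\epsilon_k$ to $\pi$. Therefore
\begin{equation}\label{dominate}
\mu'\text{ dominates the translate of }\mu\text{ by }\epsilon_k,\quad\text{for every }k.
\end{equation}
By fixing the first $j$ digits, we see that the interval of radius $2^{j+2}\epsilon_{j+1}$ about any $x\in S$ has $\mu$-measure at least $2^{-j(j+1)/2}$. Hence
$$
\int\log|x-s|\,d\mu(s)\le2^{-j(j+1)/2}\log(2^{j+2}\epsilon_{j+1})\longrightarrow-\infty .
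$$
Consequently the plurisubharmonic function $H_\mu(x,y)=\int\log|x-sy|\,d\mu(s)$ equals $-\infty$ on the closed cone $\{(sy,y):s\in S,\ y\in\C\}$, and it is pluriharmonic outside this cone. In particular $e^{H_\mu}$ is continuous. Define $H_{\mu'}$ in the same way. In $\C^3$ write $x=z_1-z_2z_3$, and put
$$
\varphi(z)=H_{\mu'}(x,z_2),\qquad
\psi(z)=\max\big(H_\mu(x,z_2),\ 3\log|z_2|,\ \log|z_3|\big).
$$
Then $e^\psi$ is continuous. The functions $x,z_2,z_3$ are coordinates, and $H_\mu(x,z_2)\ge\log|x/2|$ when $|x|\ge|z_2|$. This gives the lower bound in Theorem \ref{thmD}, and the upper bound is clear. Near any point other than $0$, the function $\psi$ is the maximum of at most three pluriharmonic functions. After subtracting one of them, it is the pull-back of a continuous plurisubharmonic function by a holomorphic map to $\C^2$. Hence $(dd^c\psi)^3=0$ outside $0$, that is, $\psi$ is maximal there.

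For $a=(0,0,b)$ we have
$$
\varphi(a+z)=\int\log|x-(s+b)z_2|\,d\mu'(s).
$$
If $b=-\epsilon_k$ and $z$ is small, the integrand is negative, and \eqref{dominate} gives $\varphi(a+z)\le H_\mu(x,z_2)\le\psi(z)$. So $\sigma_a(\varphi,\psi)\ge1$. If $b$ is not real, restrict to the line $z_1=z_3=0$. There $\psi=3\log|z_2|$, because $0\in S$, while $\varphi(a+z)=\mu'(\C)\log|z_2|+O(1)$. So $\sigma_a(\varphi,\psi)\le\mu'(\C)/3<1$.

Thus $\{b:\sigma_{(0,0,b)}(\varphi,\psi)\ge1\}$ lies in the real axis and contains the sequence $-\epsilon_k\to0$. It follows that $\{a:\sigma_a(\varphi,\psi)\ge1\}$ is not analytic.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BGMY} {\sc S. Bao, Q. Guan, Z. Mi, Z. Yuan}: {\it On the multipoled global Zhou weights and semi-continuity for Zhou numbers}, arXiv:2311.06459.

\bibitem{BGY} {\sc S. Bao, Q. Guan, Z. Yuan}: {\it The log-plurisubharmonicity of fiberwise $\xi$-Bergman kernels for variant functionals}, arXiv:2303.16525.

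\bibitem{Be} {\sc B. Berndtsson}: {\it Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{D87} {\sc J.-P. Demailly}: {\it Nombres de Lelong g\'en\'eralis\'es, th\'eor\`emes d'int\'egralit\'e et d'analyticit\'e}, Acta Math. 159 (1987), 153--169.

\bibitem{D12} {\sc J.-P. Demailly}: {\it Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem{DK} {\sc J.-P. Demailly, J. Koll\'ar}: {\it Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{DWZZ} {\sc F. Deng, Z. Wang, L. Zhang, X. Zhou}: {\it New characterizations of plurisubharmonic functions and positivity of direct image sheaves}, Amer. J. Math. 146 (2024).

\bibitem{GZ1} {\sc Q. Guan, X. Zhou}: {\it A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015), 605--616.

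\bibitem{GZ2} {\sc Q. Guan, X. Zhou}: {\it Effectiveness of Demailly's strong openness conjecture and related problems}, Invent. Math. 202 (2015), 635--676.

\bibitem{GZ3} {\sc Q. Guan, X. Zhou}: {\it Lelong numbers, complex singularity exponents, and Siu's semicontinuity theorem}, arXiv:1603.05728.

\bibitem{He} {\sc B. He}: {\it Analyticity theorems for parameter-dependent plurisubharmonic functions}, arXiv:2405.07786.

\bibitem{Ho} {\sc L. H\"ormander}: {\it $L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Ki} {\sc C. O. Kiselman}: {\it Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994), 173--197.

\bibitem{La} {\sc A. Lagerberg}: {\it A new generalization of the Lelong number}, Ark. Mat. 51 (2013), 125--156; arXiv:1001.3562.

\bibitem{Li} {\sc C. Li}: {\it Analytical approximations and Monge--Amp\`ere masses of plurisubharmonic singularities}, arXiv:2012.15599.

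\bibitem{Na} {\sc A. M. Nadel}: {\it Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar curvature}, Ann. of Math. 132 (1990), 549--596.

\bibitem{OT} {\sc T. Ohsawa, K. Takegoshi}: {\it On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{R06} {\sc A. Rashkovskii}: {\it Relative types and extremal problems for plurisubharmonic functions}, Int. Math. Res. Not. (2006); arXiv:math/0509454.

\bibitem{R08} {\sc A. Rashkovskii}: {\it Analyticity and propagation of plurisubharmonic singularities}, arXiv:0801.4239.

\bibitem{Siu} {\sc Y.-T. Siu}: {\it Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{Wa} {\sc X. Wang}: {\it Analyticity theorems for parameter-dependent currents}, Math. Scand. 69 (1991), 179--198.

\bibitem{Xia} {\sc M. Xia}: {\it Analytic Bertini theorem II --- The local case}, arXiv:2607.25230.

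\end{thebibliography}

\end{document}
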